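\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{con}[prop]{Conjecture}

\begin{document}

\title{\textbf{Cellular Moves and Smooth Structure\\ in Four Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Oeckl's approach to renormalization without background, a discretization is a CW decomposition of a topological manifold. The renormalization groupoid consists of all changes of decomposition, and it was conjectured to be generated by the cellular moves. We show that this conjecture is false in dimension four.

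To every CW decomposition of a closed oriented 4-manifold, however wild its attaching maps, we associate a smooth 4-manifold which the moves leave unchanged. It follows that two triangulations are related by cellular moves if and only if they define diffeomorphic smooth structures.

No other choice of coarsening moves repairs the conjecture. On a simply connected manifold an arbitrary refinement changes the smooth manifold only by connected sum with a homotopy sphere. In particular, the K3 surface has infinitely many triangulations no two of which are joined by a chain of refinements and coarsenings.
\end{abstract}

\tableofcontents

\section{Introduction}

To renormalize a discrete model one has to compare its discretizations. Without a metric there is no scale by which to order them, and the comparison must rest on topology. Oeckl \cite{Oe} proposed to use all \emph{cellular decompositions} (CW structures) of a topological manifold, and to let the groupoid of changes between them play the part of the renormalization group. He introduced $n$ \emph{cellular moves} in dimension $n$ and conjectured that they generate this groupoid. The conjecture is what allows one to pass from invariance under the moves to independence of the discretization.

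The known results concern piecewise linear decompositions. Dimension three was treated by Girelli, Oeckl and Perez \cite{GOP}. Kirillov \cite{Ki} proved in all dimensions that any two PLCW decompositions of a given polyhedron are related by splitting and fusing cells. (This settles for such decompositions a variant of the conjecture from \cite{OeBook}, in which moves may also take place inside cells of lower dimension.) In these results a piecewise linear structure is fixed from the start. As far as we know, the conjecture for topological manifolds has remained open.

In this paper we disprove it in dimension four, the case relevant to quantum gravity. The obstruction is the smooth structure. Triangulations of homeomorphic but non-diffeomorphic 4-manifolds are of course not related by Pachner moves. This says nothing about cellular moves, however, since a sequence of these may pass through decompositions that are not piecewise linear in any structure. A cell can be wildly embedded, and it can be attached along a space-filling map. The main task is to show that a smooth structure survives such a passage.

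We do this by extracting a Kirby diagram from an arbitrary cellular decomposition. The complement of the 2-skeleton turns out to be the interior of a 1-handlebody, and each 2-cell determines a framed knot in its boundary. The resulting link is controlled by the flat bundles near the 2-skeleton, which depend only on how the skeleton sits in the manifold. The rigidity of 3-manifolds then lets us follow the link through a change of decomposition.

The outcome is stronger than a counterexample. We determine exactly which triangulations are related by the moves. We also show that the renormalization groupoid is in general not generated even by all refinements and coarsenings together.

The method has precedents in geometric topology. That mapping cylinder neighbourhoods force tameness in low dimensions goes back to Nicholson \cite{Nic}, Lacher and Wright \cite{LW}, and Bryant and Lacher \cite{BL}. The use of Kneser--Haken finiteness to show that most fibres of an acyclic map are well behaved is due to McMillan \cite{McM} and Wright \cite{Wr}. We prove the versions we need.

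Section~\ref{sec:cell} recalls the moves and states the main theorem. Section~\ref{sec:tools} collects tools. The Kirby diagram is constructed in Section~\ref{sec:kirby}, and its behaviour under refinement is the subject of Section~\ref{sec:change}. Section~\ref{sec:groupoid} draws the consequences for the renormalization groupoid, and Section~\ref{sec:concl} contains a discussion.

\section{Cellular decompositions and moves}
\label{sec:cell}

In this section we fix the definitions and state the result. We also dispose of its easy direction, which holds in every dimension.

\begin{dfn}
A \emph{cellular decomposition} $C$ of a closed topological manifold $M$ is the partition of $M$ into the open cells of a finite CW structure. We write $C^k$ for the $k$-skeleton. A decomposition $D$ \emph{refines} $C$, and $C$ \emph{coarsens} $D$, if every cell of $C$ is a union of cells of $D$.
\end{dfn}

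Thus characteristic maps are required to exist, but they are not part of the data and are merely continuous. If $D$ refines $C$, then $C^k\subset D^k$ by invariance of domain, and every $k$-cell of $C$ contains a $k$-cell of $D$ as an open subset. A \emph{cellular homeomorphism} is a homeomorphism that carries one decomposition to another.

\begin{dfn}[\cite{Oe}]
Let $\dim M=n$ and $1\le k\le n$. Suppose $\sigma,\tau,\mu$ are cells of dimensions $n,k,k-1$, and that $\sigma,\tau$ are the only cells with $\mu$ in their boundary. If replacing these three cells by the single $n$-cell $\sigma\cup\tau\cup\mu$ gives a cellular decomposition, the replacement is a \emph{cellular move}.
\end{dfn}

\begin{con}[{\cite[Conjecture 2.4]{Oe}}]
\label{con}
Any two cellular decompositions of $M$ are related by cellular moves, their inverses, and cellular homeomorphisms.
\end{con}

Recall that a triangulation of a 4-manifold is combinatorial, by the Poincar\'e conjecture, and so determines a smooth structure. Two triangulations are PL homeomorphic if and only if these smooth manifolds are diffeomorphic. Our main result extends this assignment to all cellular decompositions.

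\begin{thm}
\label{thm:main}
Let $M$ be a closed connected oriented topological 4-manifold. Every cellular decomposition $C$ of $M$ determines, up to oriented diffeomorphism, a closed smooth 4-manifold $N(C)$ with the same fundamental group and Euler characteristic as $M$. The assignment is natural under cellular homeomorphisms and has the following properties.
\begin{itemize}
\item[(a)] If $C$ is a triangulation, then $N(C)$ is $M$ with the smooth structure given by $C$.
\item[(b)] If $D$ refines $C$ and at most one 2-cell of $D$ lies outside $C^2$, then $N(D)\cong N(C)$.
\item[(c)] If $D$ is any refinement of $C$ and $M$ is simply connected, then $N(D)\cong N(C)\#\Sigma$ for a smooth homotopy 4-sphere $\Sigma$.
\end{itemize}
\end{thm}

Part (b) covers every cellular move. It covers more generally any fusion of three cells of dimensions $m,k,k-1$ into one $m$-cell, and hence the moves of \cite{OeBook,Ki}. Indeed, for $m\ge3$ at most one of the three is a 2-cell, while for $m\le2$ all three lie in $C^2$.

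For the converse direction we need the following elementary fact (compare \cite{GOP} for $n=3$).

\begin{prop}
\label{prop:pachner}
In any dimension, a Pachner move between combinatorial triangulations is a composite of cellular moves and their inverses.
\end{prop}
\begin{proof}
A Pachner move replaces a ball $\alpha*\partial\beta$ by $\partial\alpha*\beta$, where $\alpha,\beta$ are simplices. By symmetry it suffices to fuse the interior of $\alpha*\partial\beta$ into one cell. Choose a vertex $b$ of $\beta$ and write $\beta=b*\beta_0$. The interior simplices are $\alpha*\beta_0$ and the pairs $\mu=\alpha*\gamma$, $\tau=\mu*b$, where $\gamma$ is a proper, possibly empty, face of $\beta_0$.

Start with $\sigma=\alpha*\beta_0$ and absorb these pairs in order of decreasing dimension. When a pair is reached, all simplices having $\mu$ as a proper face, except $\tau$, are already part of $\sigma$. It remains to find a characteristic map for $\sigma\cup\tau\cup\mu$.

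The closed star of $\mu$ is $\partial\mu*B$, where the ball $B$ is the cone from the barycentre $\hat\mu$ over the link of $\mu$. Take a self-map of $B$ that fixes $\partial B$, collapses the radius $[\hat\mu,b]$ to $b$, and is injective elsewhere. Join it with the identity of $\partial\mu$ and extend by the identity to $M$. The resulting map fixes all other cells and takes $\sigma$ homeomorphically onto $\sigma\cup\tau\cup\mu$. Compose it with a characteristic map of $\sigma$.
\end{proof}

\section{Three-manifolds and flat bundles}
\label{sec:tools}

In this section we list the results taken from the literature and prove the auxiliary lemmas. From now on $M$ is as in Theorem~\ref{thm:main}. All 3-manifolds are orientable and their submanifolds are piecewise linear.

\subsection{Basics}

We use the Poincar\'e conjecture \cite{MT}, classical 3-manifold theory \cite{He} and handle calculus \cite{GS} freely. Write $Y_g=\#^g S^1\times S^2$. This is the only closed 3-manifold whose fundamental group is free of rank $g$. It bounds the \emph{1-handlebody} $\natural^g S^1\times D^3$ of genus $g$. We rely on four further facts.

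\begin{itemize}
\item[(F1)] Every diffeomorphism of $Y_g$ extends over the 1-handlebody \cite{LP}.
\end{itemize}
So a compact smooth 4-manifold $X$ with boundary $Y_g$ has a well defined \emph{closure}, obtained by gluing on a 1-handlebody. Attaching 3-handles along non-separating spheres does not change the closure. Neither does passing to $X\natural(S^2\times D^2)$.
\begin{itemize}
\item[(F2)] Let $f:V\to V'$ be a proper cell-like map between 3-manifolds without boundary, and let $\epsilon:V\to(0,\infty)$ be continuous. Then there is a homotopy $f_u$, $0\le u\le1$, with $f_0=f$ and $d(f_u(x),f(x))<\epsilon(x)$, such that $f_u$ is a homeomorphism for $u>0$. See \cite{Ar} and \cite[Theorem A and its Complement]{Si}.

\item[(F3)] Let $E$ be a compact 3-manifold with $\pi_1E=G_1*G_2$, and suppose the group of each boundary component maps into a conjugate of a factor. Then the splitting is induced by a connected sum decomposition of $E$. This is what Stallings' proof of Kneser's conjecture gives \cite[Theorem 7.1]{He}; for compressible boundary see \cite[Theorem 1.5]{BPW}.

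\item[(F4)] If integral surgery on a null-homotopic knot in $Y_g$ gives $Y_{g+1}$, then the knot is a 0-framed unknot.
\end{itemize}
The last fact extends Gabai's Property R \cite{Ga}. Ni \cite{Ni} proved that if the complement of a non-trivial null-homotopic knot has no $S^1\times S^2$ summand, then neither has its 0-surgery. To obtain (F4), note that the framing is zero because $b_1$ increases. Split off all $S^1\times S^2$ summands of the complement, of which there are at most $g$, and apply Ni's theorem.

\subsection{Key lemmas on three-manifolds}

Call a group \emph{elementary} if it is a free product of infinite cyclic groups and closed orientable surface groups. By the Kurosh theorem, subgroups of such groups are again of this form. Hence a group with cyclic abelianization has cyclic image in an elementary group, and a perfect group has trivial image.

\begin{lem}
\label{lem:haken}
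For every compact connected 3-manifold $Y$ there is a number $h(Y)$ with the following property. Let $s\ge0$, and let $N_1,\dots,N_n$ be disjoint compact connected 3-dimensional submanifolds in the interior of $Y\#Y_s$. Then $\pi_1N_i\to\pi_1(Y\#Y_s)$ factors through an elementary group for all but at most $h(Y)$ indices $i$.
\end{lem}
\begin{proof}
Call a submanifold elementary if each component has the stated property. Consider the operations of enlarging a submanifold and of cutting it along a disc or a sphere. By van Kampen's theorem, if the result is elementary, then so was the original. It therefore suffices to bound the number of non-elementary components after applying such operations to $N=\bigcup N_i$.

Cap off any boundary spheres of $Y$. Choose a system of spheres that cuts $Y\#Y_s$ into punctured 3-spheres and punctured copies of the irreducible summands of $Y$. An innermost disc on these spheres, bounded by a curve of $\partial N$, lies inside or outside $N$. Cut $N$ along it in the first case, and attach it as a 2-handle in the second. Repeat until $\partial N$ misses the spheres, and then cut along the spheres contained in $N$. Components in the punctured 3-spheres are elementary. Treating the other pieces one at a time, we may assume that $s=0$ and that $Y$ is irreducible.

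Now compress $\partial N$ by the same two operations until every component is a sphere or is incompressible. The spheres bound balls. Discard the components of $N$ inside these balls, which are elementary, and fill in the spheres that remain. By Haken's finiteness theorem, all but a bounded number of the pieces of $Y$ cut along $\partial N$ are products of a closed surface with an interval. These are elementary.
\end{proof}

\begin{lem}
\label{lem:except}
Let $p:V\to O$ be a proper map from a connected 3-manifold to a manifold. Suppose that $p^{-1}(B)$ is non-empty and connected, with cyclic first homology, for every open ball $B\subset O$. Call $y\in O$ \emph{exceptional} if there is no ball $B\ni y$ for which $\pi_1(p^{-1}B)$ has cyclic image in $\pi_1V$. Then the exceptional points form a closed discrete set.
\end{lem}
\begin{proof}
Given a compact subset of $O$, choose a compact connected submanifold $P\subset V$ containing its preimage in the interior. Finitely many distinct points $y_i$ of the subset have ball neighbourhoods whose preimages lie in disjoint compact connected submanifolds of $\inte P$. By Lemma~\ref{lem:haken}, at most $h(P)$ of the $y_i$ are exceptional.
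\end{proof}

\begin{lem}
\label{lem:rigid}
Let $E'$ be the exterior of a link in some $Y_g$, let $E$ be a compact connected oriented 3-manifold, and let $\beta:\partial E\to\partial E'$ be an orientation preserving homeomorphism. Let $\theta:\pi_1E\to\pi_1E'*F_r$ be an isomorphism, with $F_r$ free of rank $r$, that agrees with $\beta$ on each boundary component up to conjugation. Then $E=E''\#Y_r$, where $\theta$ takes $\pi_1E''$ to a conjugate of $\pi_1E'$, and $\beta$ extends to a homeomorphism $E''\to E'$.
\end{lem}
\begin{proof}
The closed prime summands of $E'$ are summands of $Y_g$, hence copies of $S^1\times S^2$. The other summands $E'_j$ are irreducible and aspherical. Repeated use of (F3) splits $E$ into $Y_r$, the same number of further copies of $S^1\times S^2$, and summands $E_j$. The latter come with maps $E_j\to E'_j$ that extend $\beta$ and are isomorphisms on $\pi_1$. The groups are freely indecomposable, so each $E_j$ is irreducible.

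If $E'_j$ is a solid torus, then so is $E_j$. In this case $\beta$ preserves the meridian and therefore extends. Otherwise both manifolds have incompressible boundary, and $\beta$ extends by Waldhausen's theorem \cite[Theorem 6.1]{Wa}. All these extensions preserve orientation, so they combine to a homeomorphism of the connected sums.
\end{proof}

\subsection{Germs of flat bundles}

By a \emph{bundle} we mean a principal $G$-bundle for a discrete group $G$, and $\Bun(X)$ is the groupoid of bundles on $X$. All equivalences below are natural in $G$. For connected manifolds, an equivalence $\Bun(X)\simeq\Bun(X')$ therefore gives an isomorphism of fundamental groups, determined up to conjugation.

For closed subsets $A,B\subset M$ let
\[
 \Bun(A\,|\,B)=\varinjlim_{U\supset A}\Bun(U\setminus B),
\]
where $U$ runs over the open neighbourhoods of $A$. This is the groupoid of \emph{germs along $A$} of bundles defined off $B$.

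\begin{lem}
\label{lem:germ}
\begin{itemize}
\item[(a)] A germ along a union $A_1\cup A_2$ of closed sets is a pair of germs along $A_1$ and $A_2$, identified along $A_1\cap A_2$. If $A$ is homeomorphic to a compact polyhedron and misses $B$, then $\Bun(A\,|\,B)\simeq\Bun(A)$.
\item[(b)] Let $J\cong P\times[0,\infty)$ be a subset of $M\setminus(A\cup B)$, where $P$ is a finite union of points and circles, and suppose its ends accumulate only in $A$. Then restriction $\Bun(A\cup J\,|\,B)\to\Bun(A\,|\,B)$ is an equivalence.
\item[(c)] Let $Z$ be a closed subset of dimension at most two in a 4-manifold $X$. Then $\Bun(X)\to\Bun(X\setminus Z)$ is fully faithful. A bundle on $X\setminus Z$ extends over $X$ if every point of $Z$, apart from a closed discrete set, has a neighbourhood $U$ such that the bundle is trivial on $U\setminus Z$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Every neighbourhood of $A_1\cap A_2$ contains the intersection of suitable neighbourhoods of $A_1$ and $A_2$. A polyhedron is an ANR, so inside any given neighbourhood a smaller one deforms onto it.

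(b) Put $A_k=A\cup(P\times[k,\infty))$. By (a), restriction from $A_0$ to $A_k$ is an equivalence. Every neighbourhood of $A$ contains some $A_k$.

(c) The set $Z$ is nowhere dense and separates no connected open set. Hence isomorphisms extend uniquely over $Z$, and local extensions glue. This extends the bundle off a closed discrete set. Removing such a set from a 4-manifold does not change $\pi_1$.
\end{proof}

We also use the following observation. If $p:V\to O$ is as in Lemma~\ref{lem:except}, then pullback $\Bun(O)\to\Bun(V)$ is fully faithful. Its image consists of the bundles that are trivial on the preimages of all sufficiently small balls. The reason is that these preimages are connected, so transition functions descend to $O$.

\section{The Kirby diagram of a decomposition}
\label{sec:kirby}

In this section we construct a 1-handlebody from the 4-cells and 3-cells of a decomposition $C$, and a framed link in its boundary from the 2-cells.

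\subsection{The complement of the 2-skeleton}

\begin{dfn}
A \emph{model} for a skeleton $K$ of $C$ is a compact 4-manifold $\cH$ with a map $\Phi:\cH\to M$ that takes $\inte\cH$ homeomorphically onto $M\setminus K$ and takes $Y=\partial\cH$ onto $K$. We write $p=\Phi|_Y$, and $O^*=p^{-1}(O)$ for $O\subset K$.
\end{dfn}

Fix a collar of $Y$. For open $O\subset K$ let $\tilde O=\Phi(O^*\times[0,1))$. This is an open subset of $M$ that deformation retracts onto $O$, and $\tilde O\setminus O\simeq O^*$. By shrinking $O$ and the collar we obtain a neighbourhood basis of any closed subset of $K$. The homology sequence of $(\tilde O,\tilde O\setminus O)$ and Alexander duality in $M$ give an exact sequence
\begin{equation}
\label{eq:seq}
 \cdots\to H_c^{3-i}(O)\to H_i(O^*)\to H_i(O)\to H_c^{4-i}(O)\to\cdots,
\end{equation}
natural under inclusions. Up to a sign depending only on $i$, its first map is $p^*$ followed by Poincar\'e duality in $Y$. If $\dim K\le2$, it shows that $O^*$ is connected whenever $O$ is.

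\begin{prop}
\label{prop:model}
The 2-skeleton $C^2$ has a model in which $\cH$ is a 1-handlebody.
\end{prop}
\begin{proof}
Characteristic maps of the 4-cells form a model $\varphi:\mathcal B\to M$ for $C^3$, where $\mathcal B$ is a disjoint union of 4-balls. Write $f=\varphi|_{\partial\mathcal B}$ and use collar coordinates $(x,t)\in\partial\mathcal B\times[0,1]$. Let $\mu$ be a 3-cell. By \eqref{eq:seq}, $f^{-1}(\mu)$ has two components $V_\pm$, and $V_\pm\cap f^{-1}(O)$ is connected and acyclic for each open ball $O\subset\mu$.

\emph{Step 1: the maps $f:V_\pm\to\mu$ are cell-like.} It suffices to show that $V_O=V_+\cap f^{-1}(O)$ is simply connected, since it is then contractible. Let $\xi$ be its universal covering, and let $F\subset O$ be the exceptional set of Lemma~\ref{lem:except}. A cyclic image of a perfect group is trivial. So over $O\setminus F$ the bundle $\xi$ is pulled back from $O\setminus F$, and it is trivial there because $O\setminus F$ is simply connected.

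Regard $\xi$ as a bundle on the positive side of $O$ in $\tilde O$. Glue it to the trivial bundle on the union of the negative side with $\widetilde{O\setminus F}$. This extends $\xi$ to $\tilde O\setminus F$, which is simply connected. Hence $\xi$ is trivial.

\emph{Step 2: we may assume that they are homeomorphisms.} Let $V=V_\pm$. Apply (F2) with $\epsilon(x)=\frac12d(f(x),C^2)$, and put $\delta(x)=\min\{\frac12,d(f(x),C^2)\}$. On the region $\{(x,t):x\in V,\ t\le\delta(x)\}$ replace $\varphi$ by
\[
 \varphi'(x,u\,\delta(x))=\varphi(x_u,u\,\delta(x_u)),\qquad x_u=f_u^{-1}f_1(x),\quad 0<u\le1,
\]
and set $\varphi'(x,0)=f_1(x)$. For $t>0$ this is a reparametrization of the region which is the identity at $u=1$.

The homotopy $f_u$ is proper, so $f(x_u)\to f_1(x)$ locally uniformly as $u\to0$. This gives continuity on $V\times\{0\}$. As $x$ approaches the frontier of $V$, the distance between $f(x_u)$ and $f(x)$ tends to zero, and so do $\delta(x)$ and $\delta(x_u)$. This gives continuity at the frontier. Thus $\varphi'$ again consists of characteristic maps, and it restricts on $V$ to the homeomorphism $f_1$.

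\emph{Step 3: gluing.} Let $\psi:D^3\to M$ be a characteristic map of $\mu$. Use $f$ and $\psi$ to identify $V_\pm$ with $\inte D^3$, and write its non-zero points as $(1-s)\vartheta$ with $\vartheta\in S^2$. Form $\cH$ from $\mathcal B$ by identifying the two closed balls of radius $\frac12$ in $V_+$ and $V_-$, for every $\mu$.

Choose a self-map $\zeta$ of the triangle $\{0\le t\le s\le\frac34\}$ with three properties. It fixes the sides $t=s$ and $s=\frac34$ pointwise. It collapses $[0,\frac12]\times\{0\}$ to the corner $(0,0)$. It maps the complement of this segment homeomorphically onto the complement of the corner. For $(s,t)$ in the triangle with $s>0$, define
\[
 \Phi(\vartheta,s,t)=
 \begin{cases}
 \varphi(\vartheta,\zeta(s,t)) & \text{if }\zeta(s,t)\ne(0,0),\\
 \psi(\vartheta) & \text{otherwise},
 \end{cases}
\]
and let $\Phi=\varphi$ elsewhere. This respects the identifications.

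As $(s,t)\to(0,0)$, the distance between $\varphi(\vartheta,s,t)$ and $\psi(\vartheta)$ tends to zero uniformly in $\vartheta$. Hence $\Phi$ is continuous on the collapsed segments and at the frontier of $V_\pm\times\{0\}$. Near frontier points with $t>0$ it equals $\varphi$. It maps $\partial\cH$ to $C^2$, and it maps $\inte\cH$ bijectively, hence homeomorphically, onto $M\setminus C^2$. So $\cH$ is connected and orientable. Being made from 4-balls by identifying pairs of flat 3-balls in the boundary, it is a 1-handlebody.
\end{proof}

From now on a model for a 2-skeleton is always of this kind, and it is oriented by $M$.

\subsection{The framed link}

Fix a model for $C^2$ and an oriented 2-cell $\tau$. For connected open $O\subset\tau$, the sequence \eqref{eq:seq} gives
\begin{equation}
\label{eq:hom}
 0\to\Z\lambda\to H_1(O^*)\to H_1(O)\to0,\qquad H_2(O^*)\cong H^1_c(O),
\end{equation}
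where $\lambda$ is the image of the generator of $H^2_c(O)$. So Lemma~\ref{lem:except} applies to $p:O^*\to O$. We call its exceptional points \emph{$O$-exceptional}. The $\tau$-exceptional points are called \emph{singular}. (A point at which $\tau$ is locally a cone on a non-trivial knot is an example.)

\begin{lem}
\label{lem:central}
Let $O'\subset O\subset\tau$ be connected open sets, and suppose $O'$ contains no $O$-exceptional point. Let $\Gamma$ be the image of $\pi_1O'^*$ in $\pi_1O^*$. Then $\Gamma$ has a central element $\ell$ of class $\lambda$ that generates the image of $\pi_1B^*$ for all sufficiently small discs $B\subset O'$, and $\Gamma/\langle\ell\rangle$ is a quotient of $\pi_1O'$. If $O'=O$, then $\pi_1O^*\cong\pi_1O\times\langle\ell\rangle$.
\end{lem}
\begin{proof}
Let $x\in O'^*$ and let $B$ be a small disc around $p(x)$. The image of $\pi_1(B^*,x)$ in $\pi_1(O^*,x)$ is cyclic and maps onto $\Z\lambda$. So it has a unique generator $\ell_x$ of class $\lambda$, and this does not change when $B$ shrinks. The elements $\ell_x$ are therefore carried to each other by paths in $O'^*$, which makes $\ell$ central.

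The natural $\Gamma/\langle\ell\rangle$-bundle on $O'^*$ is connected and is trivial over small discs. It is thus pulled back from $O'$. If $O'=O$, this shows that $\langle\ell\rangle$ is the kernel of the surjection $\pi_1O^*\to\pi_1O$. The extension splits because $\pi_1O$ is free.
\end{proof}

We call a loop representing $\ell$ a \emph{fibre loop}. A \emph{ring} is a set $R=B\setminus B_0$, where $B\subset\tau$ is an open disc and $B_0\subset B$ a closed disc.

\begin{lem}
\label{lem:torus}
For every ring $R=B\setminus B_0$ there is a torus $T\subset R^*$, separating the two ends, whose inclusion is a homology equivalence. It bounds a compact manifold $Q$ with $B_0^*\subset Q\subset B^*$. The inclusion $Q\to B^*$ is a homology equivalence, and $\pi_1Q\to\pi_1\tau^*$ is injective.
\end{lem}
\begin{proof}
Choose a thin concentric ring $R'\subset R$ without $R$-exceptional points. By Lemma~\ref{lem:central}, $\pi_1R'^*$ has abelian image in $\pi_1R^*$. Take a closed surface in $R'^*$ separating the ends of $R^*$. Its class generates $H_2(R^*)=\Z$. Compress it in $R^*$ until each component is a sphere or is $\pi_1$-injective. Compression does not enlarge the image of $\pi_1$, so each component is a sphere or a torus.

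Some component $T$ has odd intersection with a proper line joining the ends. Every class in $H_2(R^*)$ has zero intersection with closed loops, so $T$ separates $R^*$. It separates the ends and generates $H_2(R^*)$. Each side of $T$ contains the preimage of a concentric ring, so by \eqref{eq:hom} its first homology maps onto $H_1(R^*)=\Z^2$. By Mayer--Vietoris so does $H_1(T)$. Hence $T$ is a torus and $T\to R^*$ is a homology equivalence.

Let $Q$ be the union of $B_0^*$ with the closed inner side of $T$. The homology of either side relative to $T$ vanishes, and so $H_*(B^*,Q)=0$. Finally, $H_1(T)\to H_1((\tau\setminus B_0)^*)$ is an isomorphism by \eqref{eq:hom}. As $T$ is aspherical, $(\tau\setminus B_0)^*$ retracts onto $T$. Applying this retraction on the outer side gives a retraction $\tau^*\to Q$.
\end{proof}

A \emph{regular disc} $\Delta$ is an embedding of $\{|z|\le1\}$ in $\tau$ that avoids the singular points. Its ring is $R=\{\frac13<|z|<1\}$. A \emph{tube} over $\Delta$ is a manifold $Q$ given by Lemma~\ref{lem:torus} for this ring.

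\begin{prop}
\label{prop:tube}
\begin{itemize}
\item[(a)] A non-singular point is not $O$-exceptional for any $O$.
\item[(b)] A tube $Q$ is a solid torus, and the class $\lambda$ on $T=\partial Q$ is a longitude. The torus $T$ carries the fundamental group of $R^*$ and of both its sides in $R^*$.
\item[(c)] Frame the core of each tube by $\lambda$. Up to isotopy in $\tau^*$, the resulting framed knot $k_\tau$ does not depend on the disc or the tube. Tubes over disjoint regular discs give parallel copies of $k_\tau$ with respect to this framing.
\end{itemize}
\end{prop}
\begin{proof}
(a) Apply Lemma~\ref{lem:torus} with $B\subset O$ a small disc around the point and $B_0$ a smaller one. The group $\pi_1Q$ injects into $\pi_1\tau^*$ with cyclic image. So it is cyclic, and $\pi_1(\inte B_0)^*\to\pi_1O^*$ factors through it.

(b) By (a) and Lemma~\ref{lem:central}, $\pi_1(\inte\Delta)^*=\Z$ and $\pi_1R^*=\Z^2$. Hence $\pi_1Q=\Z$, generated by $\lambda$, and $Q$ is a solid torus. Also $\pi_1T\to\pi_1R^*$ is an isomorphism. The claim about the sides follows from van Kampen's theorem.

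(c) Let $Q_1,\dots,Q_n$ be tubes over disjoint regular discs $\Delta_i$. Since the singular set is closed and discrete, there is a regular disc $\Delta$ containing all $\Delta_i$ in $\{|z|<\frac13\}$. Let $Q$ be a tube over $\Delta$ and $X=Q\setminus\bigcup\inte Q_i$. Let $O$ be $\inte\Delta$ with the parts $\{|z|\le\frac13\}$ of the $\Delta_i$ removed. By (b) and Lemma~\ref{lem:central},
\[
 \pi_1X\cong\pi_1O^*\cong F_n\times\langle\ell\rangle .
\]
By Stallings' fibration theorem, $X$ is a surface bundle over the circle. Its monodromy is homotopically trivial. So $X$ is the product of a disc with $n$ holes and a circle, and we can take the circle to have class $\lambda$. As $\lambda$ is a longitude of each $Q_i$, the product structure extends over the $Q_i$. Their cores are thus parallel copies of the core of $Q$.

To compare two arbitrary tubes, apply this first to a small disc inside each of the two discs, and then to the two small discs, chosen disjoint.
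\end{proof}

The knots $k_\tau$, one for each 2-cell, form a framed link $L\subset Y$. Give $\cH$ the smooth structure of a standard 1-handlebody, and let $X(C,\Phi)$ be the smooth 4-manifold obtained by attaching 2-handles along $L$. By (F1) the choice of this smooth structure does not matter.

\section{Change of decomposition}
\label{sec:change}

In this section we compare the Kirby diagrams of a decomposition and a coarsening, and prove Theorem~\ref{thm:main}.

\subsection{Removing cells}

Let $D$ be a decomposition and $\Phi:\cH\to M$ a model for $K=D^2$. We treat two cases together. Either $K'=\emptyset$, or $K'=C^2$, where $D$ refines $C$. In the second case we also fix a model $\Phi':\cH'\to M$ for $K'$, with boundary $Y'$. We allow $C=D$.

Call a 2-cell of $D$ \emph{kept} if it lies in $K'$, and \emph{removed} otherwise. Put
\[
 K''=K'\cup D^1,\qquad S=K''\setminus K'.
\]
Then $K\setminus K''$ is the union of the removed cells, and $S$ is a union of edges and vertices.

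Choose a regular disc $\Delta_\tau$ in every 2-cell of $D$. In a kept cell choose it to be regular for $\Phi'$ as well. Let $d_\tau=\{|z|<\frac23\}\subset\Delta_\tau$ and
\[
 A=K\setminus\bigcup_{\text{all }\tau}d_\tau,\qquad
 A'=K'\setminus\bigcup_{\text{kept }\tau}d_\tau,\qquad
 A''=A'\cup S .
\]
Tubes over these discs give the link $L=L_{\rm rem}\cup L_{\rm kept}$ in $Y$, with exterior $E$. The kept discs also give a link $L'_{\rm kept}$ in $Y'$, with exterior $E'$. Let $W$ be $\cH$ with 2-handles attached along $L_{\rm rem}$, and let $\hat E$ be the exterior of $L_{\rm kept}$ in $\partial W$.

\begin{lem}
\label{lem:faces}
There are equivalences
\[
 \Bun(A\,|\,K)\simeq\Bun(E),\qquad \Bun(A''\,|\,K'')\simeq\Bun(\hat E),
\]
and, if $K'=C^2$, also $\Bun(A'\,|\,K')\simeq\Bun(E')$.
\end{lem}
\begin{proof}
For $\frac13\le\rho<\frac23$ let $O_\rho$ be $K$ with the part $\{|z|\le\rho\}$ of each $\Delta_\tau$ removed. These sets form a neighbourhood basis of $A$ in $K$. By Proposition~\ref{prop:tube}(b) and Lemma~\ref{lem:central}, the inclusions of $E$ and of each $O_\rho^*$ into $O_{1/3}^*$ are isomorphisms on $\pi_1$. This gives the first equivalence, and in the same way the one for $E'$.

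Bundles on $\hat E$ are the bundles on $E$ with trivial monodromy on the fibre loops of the removed cells. By Lemma~\ref{lem:central}, such a bundle is trivial near every non-singular point of a removed cell in $O_{1/3}$. So it extends over these cells, by Lemma~\ref{lem:germ}(c). Conversely, a bundle that extends is trivial on small fibre loops. Hence $\Bun(\hat E)\simeq\Bun(A\,|\,K'')$. Finally, $A$ is obtained from $A''$ by adding one half-open annulus for each removed cell, and Lemma~\ref{lem:germ}(b) applies.
\end{proof}

The next lemma is the heart of the comparison. An arc in a 4-manifold can be so wild that there are non-trivial bundles on arbitrarily small deleted neighbourhoods of its points. We show that the edges of a decomposition cause no such trouble here.

\begin{lem}
\label{lem:edges}
Restriction $\Bun(A''\,|\,K')\to\Bun(A''\,|\,K'')$ is an equivalence.
\end{lem}
\begin{proof}
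Let $\xi$ be a germ in $\Bun(A''\,|\,K'')$. We write $\xi$ also for the corresponding bundle on $\hat E$. By Lemma~\ref{lem:germ}(c), it suffices to show that all but finitely many points of $S$ have a neighbourhood $U$ with $\xi$ trivial on $U\setminus S$. Let $y_1,\dots,y_n$ be distinct points of $S$. We show that at most $h(\hat E)$ of them fail.

Choose connected open neighbourhoods $P_i$ of $y_i$ in $K$ whose closures miss each other, $K'$ and all $\Delta_\tau$. Choose disjoint compact connected 3-dimensional submanifolds $N_i\subset\inte E$ with $P_i^*\subset\inte N_i$. Let $O_i$ be an open neighbourhood of $y_i$ in $K$ with closure in $P_i$.

Let $\tau$ be a removed cell, with characteristic map $\psi$. The compact set $\psi^{-1}(\bar O_i)$ meets only finitely many components of the open set $\psi^{-1}(P_i)$, and each of these has connected intersection with the open disc. So $O_i$ meets only finitely many components of $P_i\cap\tau$. In each such component choose a regular disc and a tube over it. Then shrink $O_i$ so that it misses the new discs.

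Perform framed surgery on all new tubes. This turns $N_i$ into a manifold $N_i^\sharp$ and $\hat E$ into a manifold $\hat E^\sharp$. By Proposition~\ref{prop:tube}(c), the new knots are parallel copies of components of $L_{\rm rem}$. In $\hat E$ they therefore form a split 0-framed unlink, and $\hat E^\sharp=\hat E\#Y_s$ for some $s$. The bundle $\xi$ is trivial on their framing curves, so it induces a bundle on $\hat E^\sharp$.

Let $\eta_i$ be the universal covering of $N_i^\sharp$. Its restriction to $O_i^*$ defines a bundle on $\tilde O_i\setminus K$. Consider a small fibre loop over a non-singular point of $O_i\cap\tau$. By Lemma~\ref{lem:central} and Proposition~\ref{prop:tube}(b), it is freely homotopic to the framing curve of a new tube, within $P_i^*$ and outside the interiors of the new tubes. So $\eta_i$ is trivial on this loop. By Lemma~\ref{lem:germ}(c), $\eta_i$ extends to $\tilde O_i\setminus S$. Since extensions are unique, $\xi$ is induced from $\eta_i$ on this set.

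Thus, for an open ball $U\subset\tilde O_i$ around $y_i$, the monodromy of $\xi$ factors as
\[
 \pi_1(U\setminus S)\to\pi_1N_i^\sharp\to\pi_1(\hat E\#Y_s)\to G .
\]
The first group is perfect, because $H_1(U\setminus S)\cong H^2_c(U\cap S)=0$. By Lemma~\ref{lem:haken}, the composite is trivial for all but $h(\hat E)$ indices.
\end{proof}

\begin{prop}
\label{prop:compare}
\begin{itemize}
\item[(a)] $\pi_1W\cong\pi_1(M\setminus K')$.
\item[(b)] If $K'=\emptyset$, then $\pi_1\partial W\cong\pi_1D^1$.
\item[(c)] If $K'=C^2$, then $\hat E=E''\#Y_r$ for some $r$, where $\pi_1E''\to\pi_1W$ is onto. There is a homeomorphism $E''\to E'$ that preserves the orientation, the meridians and the framings.
\end{itemize}
\end{prop}
\begin{proof}
(a) Bundles on $W$ are the bundles on $\inte\cH=M\setminus K$ that are trivial on the fibre loops of the removed cells. As in Lemma~\ref{lem:faces}, these are the bundles on $M\setminus K''$. By Lemma~\ref{lem:edges}, each extends uniquely over $S$.

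(b) Here $\hat E=\partial W$ and $A''=D^1$. Combine Lemmas~\ref{lem:faces}, \ref{lem:edges} and \ref{lem:germ}(a).

(c) The set $S$ consists of a compact graph together with finitely many rays that tend to points of $A'$. Every component has at least one ray, since $D^1$ is connected. By Lemma~\ref{lem:germ}(b), adding the rays to $A'$ does not change the germs. By Lemma~\ref{lem:germ}(a), adding the graph amounts to attaching it to $E'$ at finitely many points. So $\Bun(A''\,|\,K')$ is the groupoid of bundles on the wedge of $E'$ with $r$ circles, for some $r$. Lemmas~\ref{lem:faces} and \ref{lem:edges} now give an isomorphism
\[
 \theta:\pi_1\hat E\to\pi_1E'*F_r .
\]

Let $\tau$ be kept. Near $\Delta_\tau$ the sets $K$, $K'$ and $K''$ coincide. The two models give two cofinal families of deleted neighbourhoods of the circle $\partial d_\tau$. In one family $\pi_1$ and homology are carried by the boundary torus $T\subset Y$ of the tube, and in the other by the corresponding torus $T'\subset Y'$. Including a member of the first family into a member of the second, and retracting to $T'$, gives a homotopy equivalence $T\to T'$. Choose a homeomorphism $\beta$ in its homotopy class. All our equivalences commute with restriction of germs to $\partial d_\tau$, so $\theta$ agrees with $\beta$ up to conjugation.

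Three classes on $T$ are determined by $M$ and $K$ alone. The framing $\lambda$ is Alexander dual to the generator of $H_c^2(R)$, where $R$ is the ring. The meridian maps to the generator of $H_1(R)$ and vanishes in deleted neighbourhoods of $\bar d_\tau$. The fundamental class of $T$, oriented as the boundary of the tube, is Alexander dual to the generator of $H^1_c(R)$ given by the outward direction. (This uses the description of the first map in \eqref{eq:seq}.) Hence $\beta$ preserves all three, and Lemma~\ref{lem:rigid} provides $E''$ and the homeomorphism.

Finally, restrict a bundle on $M\setminus K'$ to germs along $A''$ and then along $A'$. This shows that the composite $\pi_1E'\to\pi_1\hat E\to\pi_1W\cong\pi_1\cH'$, whose first map is given by $\theta^{-1}$, is induced by the inclusion $E'\subset\cH'$ up to conjugation. So it is onto.
\end{proof}

\subsection{The smooth manifold}

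For $K'=\emptyset$ we have $W=X(D,\Phi)$. By Proposition~\ref{prop:compare}(b), its boundary is $Y_b$, where $b$ is the rank of $\pi_1D^1$.

\begin{dfn}
$N(D,\Phi)$ is the closure of $X(D,\Phi)$.
\end{dfn}

By Proposition~\ref{prop:compare}(a), $\pi_1N(D,\Phi)\cong\pi_1M$. If $D$ has $c_k$ cells of dimension $k$, then
\[
 \chi(N(D,\Phi))=(c_4-c_3)+c_2+(c_0-c_1)=\chi(M).
\]

Now let $K'=C^2$, and write $N(C,\Phi')=\cH'\cup_{Y'}Z$. Let $W'$ be $W$ with $r$ 3-handles attached along the spheres of the summand $Y_r$ in Proposition~\ref{prop:compare}(c).

\begin{lem}
\label{lem:replace}
We have $\partial W'\cong Y'$ and $N(D,\Phi)\cong W'\cup_{Y'}Z$. Moreover, $\chi(W')=\chi(\cH')$, and $\pi_1\partial W'\to\pi_1W'$ is an isomorphism.
\end{lem}
\begin{proof}
The homeomorphism $E''\to E'$ extends over the tubes. It identifies the framed links $(\partial W',L_{\rm kept})$ and $(Y',L'_{\rm kept})$. Each 2-cell of $C$ contains at least one kept cell. So by Proposition~\ref{prop:tube}(c), $L'_{\rm kept}$ consists of the link $L'$ of $(C,\Phi')$ together with parallel copies of some components.

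Attach the 3-handles to $X(D,\Phi)$. The result is $W'$ with 2-handles along $L'_{\rm kept}$. Slide each parallel copy over its original. We obtain $W'$ with 2-handles along $L'$, boundary summed with copies of $S^2\times D^2$. The closure of this manifold is $W'\cup Z$ on the one hand, and $N(D,\Phi)$ on the other.

Both $W'\cup Z$ and $\cH'\cup Z$ have Euler characteristic $\chi(M)$, so $\chi(W')=\chi(\cH')$. By Proposition~\ref{prop:compare}, the map on $\pi_1$ is a surjection between free groups of the same finite rank. Hence it is an isomorphism.
\end{proof}

\subsection{Proof of the main theorem}

We begin with part (b), for arbitrary models. Let $g$ and $g'$ be the genera of $\cH$ and $\cH'$. We claim that the closure of $W$ is a connected sum of copies of $S^1\times S^3$. This is clear if no cell is removed, since then $W=\cH$.

Suppose one cell is removed, with knot $k$. The equation $\chi(W')=\chi(\cH')$ gives $g=g'+1-r$. Hence
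\[
 \partial W=Y_{g'+r}=Y_{g+2r-1}.
\]
Surgery on a knot changes $b_1$ by at most one, so $r=0$ or $r=1$.

If $r=1$, then $\pi_1W=\pi_1\cH/\langle\!\langle k\rangle\!\rangle$ is free of rank $g'=g$. Free groups of finite rank are Hopfian, so $k$ is null-homotopic. By (F4) it is a 0-framed unknot, and $W=\cH\natural(S^2\times D^2)$.

If $r=0$, then $W=W'$. The dual knot of $k$ bounds the cocore of the 2-handle, so by Lemma~\ref{lem:replace} it is null-homotopic in $\partial W=Y_{g-1}$. Surgery on it gives $Y_g$, so by (F4) it is a 0-framed unknot. Thus $k$ is the circle $S^1\times\{\mathrm{pt}\}$ in a summand of $Y=Y_{g-1}\#(S^1\times S^2)$. By (F1) the 2-handle cancels a 1-handle, and $W$ is a 1-handlebody. This proves the claim.

The manifolds $W$ and $W'$ have the same closure. So $W'$ is the complement of a 1-handlebody in $\#^{g'}S^1\times S^3$. By Lemma~\ref{lem:replace}, the spine of this handlebody is a wedge of circles representing a basis of the fundamental group. After 1-handle slides, the standard handlebody in $\#^{g'}S^1\times S^3$ has a spine representing the same basis. Homotopic embeddings of a graph in a 4-manifold are isotopic. Hence $W'$ is diffeomorphic to the complement of the standard handlebody, which is again a 1-handlebody. By (F1),
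\[
 N(D,\Phi)\cong W'\cup Z\cong\cH'\cup Z=N(C,\Phi').
\]

The case $C=D$ shows that $N(C)=N(C,\Phi)$ does not depend on the model. It is then natural under cellular homeomorphisms, with its orientation reversed if the homeomorphism reverses that of $M$. This completes the definition of $N(C)$ and the proof of (b).

For part (c), note that $N(C)$ is simply connected. The spine of $\cH'$ is therefore isotopic into a 4-ball, and we may take $\cH'$ to lie in this ball. Lemma~\ref{lem:replace} gives
\[
 N(D)\cong N(C)\#\Sigma,\qquad \Sigma=(S^4\setminus\inte\cH')\cup W'.
\]
Since $N(D)$ is simply connected and $\chi(N(D))=\chi(N(C))$, the manifold $\Sigma$ is simply connected with $\chi(\Sigma)=2$. So it is a homotopy sphere.

For part (a), take $\cH$ to be the closed complement of a derived neighbourhood of $C^2$. It consists of the dual 0-handles and 1-handles. The derived neighbourhood is a mapping cylinder, and stretching a collar of $\cH$ along it gives a model. Over each open triangle, $p$ is a trivial circle bundle whose fibre is the boundary of the dual 2-cell. So there are no singular points, and $L$ is the framed attaching link of the dual 2-handles. The remaining dual handles form a 1-handlebody. Hence $N(C)$ is the smooth manifold determined by $C$. This finishes the proof of Theorem~\ref{thm:main}.\qed

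\section{The renormalization groupoid in dimension four}
\label{sec:groupoid}

In this section we return to Conjecture~\ref{con}. We first describe the reach of the cellular moves, and then that of arbitrary coarsenings.

\begin{cor}
\label{cor:moves}
Two triangulations of a closed connected orientable 4-manifold are related by cellular moves, their inverses and cellular homeomorphisms if and only if they define diffeomorphic smooth manifolds. In particular, Conjecture~\ref{con} fails for every such manifold with two non-diffeomorphic smooth structures.
\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{thm:main}(a) and (b). Conversely, triangulations of diffeomorphic manifolds are PL homeomorphic, and so they are related by Pachner moves \cite{Pa}. Apply Proposition~\ref{prop:pachner}.
\end{proof}

One might hope to save the conjecture by adding further moves. For renormalization these should be coarsenings or refinements, as stressed in \cite{Oe}. The next result excludes every such extension.

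\begin{cor}
\label{cor:K3}
The K3 surface, as a topological manifold, has triangulations $C_0,C_1,C_2,\dots$ no two of which are joined by a finite chain of refinements, coarsenings and cellular homeomorphisms. In particular, no two have a common CW refinement, even after applying homeomorphisms.
\end{cor}
\begin{proof}
Let $N_j$ be obtained from the K3 surface by Fintushel--Stern surgery with the torus knot $T(2,2j+1)$. It is homeomorphic to K3, and its Seiberg--Witten invariant is given by the Alexander polynomial of the knot \cite{FS}. So $N_j$ has exactly $2j+1$ basic classes. Let $C_j$ be a smooth triangulation of $N_j$, transported to K3 by a homeomorphism.

Suppose a chain joins $C_i$ to $C_j$. Homeomorphisms of K3 preserve orientation because the signature is non-zero. Theorem~\ref{thm:main}(a) and (c) then give $N_i\#\Sigma\cong N_j\#\Sigma'$ for homotopy spheres $\Sigma,\Sigma'$. Connected sum with a homotopy sphere does not change the Seiberg--Witten invariant \cite[Theorem 1.1 and Proposition 2.3]{Ba}. Hence $i=j$.
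\end{proof}

The homotopy sphere in Theorem~\ref{thm:main}(c) cannot be dropped unless it is always standard. Indeed, any homotopy 4-sphere $\Sigma$ is homeomorphic to $S^4$ \cite{Fr}. A triangulation of $\Sigma$ therefore refines a decomposition $C$ with one vertex and one 4-cell, and $N(C)=S^4$. Similarly, by Corollary~\ref{cor:moves}, Conjecture~\ref{con} for the single manifold $S^4$ would imply the smooth four-dimensional Poincar\'e conjecture. (Exotic 4-spheres have recently been proposed, see \cite{Ex}. Nothing here depends on them.)

\section{Discussion and conclusions}
\label{sec:concl}

The framework of \cite{Oe} starts from a topological manifold and is meant to assume no further background. We have seen that in four dimensions each discretization brings a smooth manifold with it, and that the flow generated by the cellular moves preserves this manifold. For triangulations it is the only invariant of the moves.

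This affects the notion of a fixed point. Invariance under the moves makes a partition function, evaluated on triangulations, an invariant of smooth manifolds. It does not by itself make it independent of the decomposition of the topological manifold, as the assignment $C\mapsto N(C)$ shows. Whether a particular model sees the difference is a separate question, and we make no such claim for the models of \cite{Oe}. Semisimple oriented field theories do not see it on simply connected manifolds \cite{Re}. In the non-orientable case, H\"ohn has recently presented a state sum that distinguishes an exotic pair \cite{Ho}.

There is also a consequence for continuum limits. These are often formulated over a partially ordered set of discretizations, as in \cite{Bahr}. By Corollary~\ref{cor:K3}, the cellular decompositions of a topological 4-manifold need not be directed under refinement, even up to homeomorphism. On a simply connected manifold, any directed family has already singled out one smooth manifold, up to connected sum with homotopy spheres. A piecewise linear hypothesis, as in \cite{GOP,Ki}, is thus more than a technical convenience in dimension four.

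We close with the limits of the result. We have taken a cellular decomposition to be a CW decomposition, which is the meaning declared in \cite{Oe}. The displayed definition there does not mention characteristic maps. Our proof uses them, and it says nothing about partitions into open balls that are not CW decompositions. We have not shown that $N(C)$ classifies arbitrary decompositions up to moves, only that it classifies triangulations. Finally, the argument rests on the topology of 3-manifolds and is special to dimension four. It does not decide the topological conjecture in any other dimension.

\begin{thebibliography}{99}

\bibitem{Ar} S.~Armentrout, \emph{Cellular decompositions of 3-manifolds that yield 3-manifolds}, Mem. Amer. Math. Soc. 107 (1971).

\bibitem{Bahr} B.~Bahr, \emph{On background-independent renormalization of spin foam models}, arXiv:1407.7746.

\bibitem{Ba} S.~Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004), 21--40, arXiv:math/0204267.

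\bibitem{BPW} G.~Bellettini, M.~Paolini and Y.-S.~Wang, \emph{A complete invariant for closed surfaces in the three-sphere}, arXiv:1909.09328.

\bibitem{BL} J.~L.~Bryant and R.~C.~Lacher, \emph{Mapping cylinder neighborhoods of one-complexes in four-space}, Trans. Amer. Math. Soc. 164 (1972), 333--339.

\bibitem{Ex} \emph{Conditional consequences of the proposed exotic four-spheres for four-manifolds and solenoids}, preprint, arXiv:2612.09805.

\bibitem{FS} R.~Fintushel and R.~J.~Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998), 363--400.

\bibitem{Fr} M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem{Ga} D.~Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{GOP} F.~Girelli, R.~Oeckl and A.~Perez, \emph{Spin foam diagrammatics and topological invariance}, Class. Quantum Grav. 19 (2002), 1093--1108, arXiv:gr-qc/0111022.

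\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Amer. Math. Soc., 1999.

\bibitem{He} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Ho} G.~H\"ohn, \emph{Exotic smooth structure detected by a four-dimensional state sum}, arXiv:2612.00066.

\bibitem{Ki} A.~Kirillov, Jr., \emph{On piecewise linear cell decompositions}, Algebr. Geom. Topol. 12 (2012), 95--108, arXiv:1009.4227.

\bibitem{LW} R.~C.~Lacher and A.~Wright, \emph{Mapping cylinders and 4-manifolds}, in: Topology of Manifolds, Markham, Chicago, 1970.

\bibitem{LP} F.~Laudenbach and V.~Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem{McM} D.~R.~McMillan, Jr., \emph{Acyclicity in three-manifolds}, Bull. Amer. Math. Soc. 76 (1970), 942--964.

\bibitem{MT} J.~Morgan and G.~Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Amer. Math. Soc., 2007.

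\bibitem{Ni} Y.~Ni, \emph{Null-homotopic knots have Property R}, Math. Proc. Cambridge Philos. Soc. 175 (2023).

\bibitem{Nic} V.~Nicholson, \emph{Mapping cylinder neighborhoods}, Trans. Amer. Math. Soc. 143 (1969), 259--268.

\bibitem{Oe} R.~Oeckl, \emph{Renormalization of discrete models without background}, Nuclear Phys. B 657 (2003), 107--138, arXiv:gr-qc/0212047.

\bibitem{OeBook} R.~Oeckl, \emph{Discrete Gauge Theory: From Lattices to TQFT}, Imperial College Press, 2005.

\bibitem{Pa} U.~Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. 12 (1991), 129--145.

\bibitem{Re} D.~Reutter, \emph{Semisimple four-dimensional topological field theories cannot detect exotic smooth structure}, J. Topol. 16 (2023).

\bibitem{Si} L.~C.~Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972), 271--294.

\bibitem{Wa} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

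\bibitem{Wr} A.~Wright, \emph{Mappings from 3-manifolds onto 3-manifolds}, Trans. Amer. Math. Soc. 167 (1972), 479--495.

\end{thebibliography}

\end{document}
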